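\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmI}{Theorem}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\setlist[enumerate]{label=\textup{(\alph*)},topsep=4pt,itemsep=1pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\DeclareMathOperator{\Alb}{Alb}
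\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Higher Order Pluricanonical Embeddings]{Higher Order Pluricanonical Embeddings of Irregular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a smooth complex projective variety $X$ of maximal Albanese dimension has generic vanishing index $k\geq 1$, then $|mK_X|$ separates all the subschemes of length less than $2(m-1)k$ of a dense open subset. The bound is optimal for every $m\geq 2$, every $k$ and every dimension, and for $m\geq 3$ it is attained only by varieties fibred in curves of genus $k+1$. If $X$ is a smooth subvariety of codimension $c\geq1$ of a simple abelian variety, then $\omega_X^{m}$ is $(2(m-1)c-2)$-very ample.
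\end{abstract}

\maketitle

\section{Introduction}

A line bundle $L$ on a smooth complex projective variety $X$ \emph{separates} a finite subscheme $\zeta\subset X$ if the restriction map
\begin{equation*}
H^0(X,L)\to H^0(\zeta,L|_\zeta)
\end{equation*}
is surjective. It is \emph{$p$-very ample} if it separates all the subschemes of length $p+1$. For $p=0$ and $p=1$ these are global generation and very ampleness, and the higher values of $p$ rule out trisecant lines, quadrisecant planes, and so on. A basic problem on varieties of general type is to determine the lengths that the pluricanonical bundles $\omega_X^m$ separate.

For curves the answer is given by Riemann--Roch. If $C$ has genus $k+1\geq 2$ and $m\geq 2$, then $\omega_C^m$ separates every divisor of degree less than $2(m-1)k$, and it does not separate the divisors of $|\omega_C^{m-1}|$, whose degree is exactly $2(m-1)k$.

For surfaces, the results of Bombieri \cite{Bom} and Reider \cite{Rei} were extended to arbitrary length by Beltrametti--Sommese \cite{BeS}. Their criterion relies on Bogomolov's inequality for rank two bundles, and its proof is specific to dimension two.

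In higher dimension, bounds that do not depend on $\dim X$ are available for varieties of \emph{maximal Albanese dimension}, that is, those whose Albanese map is generically finite onto its image. The tricanonical map of such a variety of general type is birational, by Chen--Hacon \cite{CH} when $\chi(\omega_X)>0$ and by Jiang--Lahoz--Tirabassi \cite{JLT} in general. The bicanonical map is studied in \cite{BLNP,Lah}. Regarding embeddings, one has the following.

\begin{thmI}[Pareschi--Popa, {\cite[Thm.~6.1]{PPreg3}, \cite[\S5]{PPreg1}}]
Let $X$ have maximal Albanese dimension.
\begin{enumerate}
\item If the Albanese image is not fibred by tori, then $\omega_X^3$ is very ample outside the exceptional locus of the Albanese map.
\item If the Albanese map is finite and $N$ is nef and big, then $(\omega_X\otimes N)^3$ is very ample.
\end{enumerate}
\end{thmI}

The method behind this theorem separates one more point for each further factor, as on abelian varieties \cite{BaS}. Much more can be separated after replacing $X$ by a large \'etale cover \cite{DL}. On $X$ itself, in dimension at least three, we know of no earlier bound that grows with the irregularity as the bound for curves does.

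Such a bound cannot depend on the irregularity alone, since a variety fibred in curves of genus $2$ behaves no better than its fibres. Our first result says that fibrations of the Albanese image are the only obstruction (see Corollary~\ref{cor:geom}).

\begin{thm}\label{thm:A}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension and let $m\geq 2$. Suppose that every dense open subset of $X$ contains a subscheme of length $\ell$ that $\omega_X^m$ does not separate. Then the Albanese image of $X$ is fibred by positive-dimensional subvarieties of codimension at most $\ell/(2m-2)$ in translates of an abelian subvariety of $\Alb X$.
\end{thm}

The smallest codimension of such a fibration is the generic vanishing index of Pareschi--Popa \cite{PPCdF},
\begin{equation*}
\gv(\omega_X)=\min_{i>0}\bigl\{\codim\{\alpha\in\Pic^0X \mid H^i(X,\omega_X\otimes\alpha)\neq 0\}-i\bigr\}
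\end{equation*}
(see Proposition~\ref{prop:gvdef}). A curve of genus $k+1$ has index $k$. Our main result is that, in every dimension, a variety of index $k$ behaves at least as well as this curve (see Theorem~\ref{thm:main}).

\begin{thm}\label{thm:B}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension with $\gv(\omega_X)=k\geq 1$, and let $m\geq 2$. There is a dense open subset $U\subseteq X$ such that, for every $\alpha\in\Pic^0X$, the bundle $\omega_X^m\otimes\alpha$ separates all the subschemes of $U$ of length less than $2(m-1)k$.

For $m\geq 3$, the same holds for length $2(m-1)k$ if, and only if, $X$ has no fibration in curves of genus $k+1$.
\end{thm}

The closest earlier result is due to Lahoz \cite{Lah}, who proved that the twisted bicanonical maps are birational when $k\geq 2$, and deduced the case $m=\ell=2$ of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} says nothing when $k=0$. For $m=2$ there are further extremal varieties, such as symmetric products of curves (see Example~\ref{ex:sharp}), and we do not classify them.

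The argument applies at special points too, and so it gives embeddings of the whole variety (see Corollary~\ref{cor:finite}).

\begin{thm}\label{thm:C}
Let $a\colon X\to A$ be a finite morphism from a smooth projective variety to an abelian variety, and let $m\geq 2$.
\begin{enumerate}
\item If $A$ is simple and $c=\dim A-\dim X\geq 1$, then $\omega_X^m$ is $(2(m-1)c-2)$-very ample.
\item Suppose that every positive-dimensional subvariety of $a(X)$ has codimension at least $e$ in every translate of an abelian subvariety containing it. Then $(\omega_X\otimes N)^m$ is $((m-1)(2e+1)-1)$-very ample for every nef and big line bundle $N$.
\end{enumerate}
\end{thm}

For $e=0$ and $m=3$, part (b) is the second statement of Pareschi--Popa quoted above. For $e=1$ it shows that the square is already very ample when $a(X)$ contains no translate of a non-trivial abelian subvariety.

These theorems are deduced from a criterion (Proposition~\ref{prop:adj}) that alternates two operations. One is the classical multiplication of sections with opposite twists, in the form used in \cite{PPreg1}. The other imposes one more point. As in \cite{BLNP,Lah}, this requires a bound on the locus $T\subseteq\Pic^0X$ of twists for which a given point is a base point, and we obtain it by applying the Green--Lazarsfeld theorem to $T$ itself (Theorem~\ref{thm:onepoint}). Each operation gains $k$ points, which accounts for the factor $2k$.

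\section{Fourier--Mukai transform}

We work over $\CC$, and varieties are irreducible. Let $A$ be an abelian variety of dimension $q$, let $\hA=\Pic^0A$, and let $P$ be the normalized Poincar\'e bundle on $A\times\hA$. A point $\alpha\in\hA$, the corresponding line bundle, and its pull-back to a variety mapping to $A$ are denoted by the same letter. The group law of $\hA$ is written additively.

Let $\Phi\colon D^b(A)\to D^b(\hA)$ and $\Psi\colon D^b(\hA)\to D^b(A)$ be the two derived integral functors with kernel $P$. For coherent sheaves $\G$ on $A$ and $\N$ on $\hA$ there is an isomorphism, functorial in both,
\begin{equation}\label{eq:exchange}
H^i(A,\G\Lotimes\Psi\N)\cong H^i(\hA,\Phi\G\Lotimes\N).
\end{equation}
Indeed, the projection formula identifies each side with $H^i(A\times\hA,(\G\boxtimes\N)\otimes P)$; see \cite[Lem.~2.1]{PPGV}.

\begin{deff}[{\cite[Def.~3.1]{PPCdF}}]
For a coherent sheaf $\G$ on $A$ we set
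\begin{equation*}
V^i(\G)=\{\alpha\in\hA\mid H^i(A,\G\otimes\alpha)\neq0\},\qquad
\gv(\G)=\min_{i>0}\{\codim V^i(\G)-i\}.
\end{equation*}
The empty set has infinite codimension. Thus $\gv(\G)=\infty$ means that no twist of $\G$ has higher cohomology.
\end{deff}

\begin{lem}\label{lem:support}
The sheaf $\HH^i(\Phi\G\Lotimes\N)$ vanishes for $i<0$, and it is supported in $V^i(\G)\cap\supp\N$ for $i\geq0$. The same holds with the roles of $A$ and $\hA$ exchanged.
\end{lem}

\begin{proof}
By base change, the derived fibre of $\Phi\G$ at $\alpha$ is $R\Gamma(A,\G\otimes\alpha)$. So a minimal free complex representing $\Phi\G$ over $\OO_{\hA,\alpha}$ has rank $h^i(\G\otimes\alpha)$ in degree $i$. Tensoring it with $\N_\alpha$ gives the statement.
\end{proof}

We will also use the continuous global generation of sheaves of positive index.

\begin{prop}[{\cite[Prop.~2.13]{PPreg1}}]\label{prop:cgg}
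If $\gv(\G)\geq1$, then for every dense open subset $\Omega\subseteq\hA$ the evaluation map
$\bigoplus_{\alpha\in\Omega}H^0(\G\otimes\alpha)\otimes\alpha^{-1}\to\G$
is surjective.
\end{prop}

\section{Generic vanishing index and defect}

From now on $X$ is a smooth projective variety of dimension $n\geq1$, and $a\colon X\to A$ is a morphism that is generically finite onto its image $Y$. By Grauert--Riemenschneider vanishing, $H^i(A,a_*\omega_X\otimes\alpha)=H^i(X,\omega_X\otimes\alpha)$. We write $\gv_a(\omega_X)$ for $\gv(a_*\omega_X)$. For the Albanese map this is the index of the introduction.

\subsection{Structure theorem of Green--Lazarsfeld}

\begin{thm}[{\cite[Thm.~0.1]{GL2}}]\label{thm:GL}
Let $S$ be a smooth projective variety of dimension $d$, and let $f\colon S\to A'$ be a morphism to an abelian variety, generically finite onto its image. Every irreducible component of $V^i(f_*\omega_S)$ is a translate of an abelian subvariety $C\subseteq\Pic^0A'$ such that the image of $S\to A'\to\Pic^0C$ has dimension at most $d-i$.
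\end{thm}

The theorem is usually stated for the Albanese map of $S$. The version above follows by taking preimages under $f^*\colon\Pic^0A'\to\Pic^0S$, because if $f^*$ maps $C$ into an abelian subvariety $C_0$, then $S\to\Pic^0C$ factors through $S\to\Pic^0C_0$ up to translation.

\subsection{Defect at a point}
For a subvariety $W\subseteq A$, let $\langle W\rangle$ be the abelian subvariety generated by $W-W$.

\begin{deff}
The \emph{defect} of a closed subset $Y'\subseteq A$ at a point $y\in Y'$ is
\begin{equation*}
\df_y(Y')=\min\{\dim\langle W\rangle-\dim W\},
\end{equation*}
where $W$ runs over the positive-dimensional subvarieties of $Y'$ through $y$. It is $\infty$ if $y$ is an isolated point.
\end{deff}

Subvarieties of small defect are the anomalous subvarieties of Diophantine geometry \cite{BMZ,Rem}. We only need the following immediate consequence of the definition. For every abelian subvariety $B\subseteq A$,
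\begin{equation}\label{eq:defect}
\dim_y\bigl(Y'\cap(y+B)\bigr)\leq\max\{0,\ \dim B-\df_y(Y')\}.
\end{equation}

\subsection{The index of the canonical sheaf}
For an abelian subvariety $B\subseteq A$, let $f_B$ be the dimension of the general fibre of $Y\to A/B$ over its image. The next statement is a reformulation of arguments of Ein--Lazarsfeld \cite{EL} and Pareschi--Popa \cite{PPCdF}.

\begin{prop}\label{prop:gvdef}
We have
\begin{equation*}
\gv_a(\omega_X)=\min\{\dim B-f_B\mid f_B>0\}.
\end{equation*}
If $y\in Y$ satisfies $\dim_y(Y\cap(y+B))=f_B$ for all $B$, then $\df_y(Y)=\gv_a(\omega_X)$. If $\gv_a(\omega_X)\geq1$, then $X$ is of general type.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:GL}, a component of $V^i(a_*\omega_X)$ is a translate of $\Pic^0(A/B)$ for some $B$ with $f_B\geq i$. Its codimension is $\dim B$, so the index is at least the stated minimum. Note that the minimum is $0$ if the stabilizer of $Y$ is infinite, and is positive otherwise.

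Conversely, take $B$ with $f_B>0$. Enlarging $B$ by the connected stabilizer of the image of $Y$ in $A/B$ does not change $\dim B-f_B$, so we may assume that this image has finite stabilizer. Let $W$ be a resolution of the image, of dimension $w=n-f_B$. Then $H^0(W,\omega_W\otimes\beta)\neq0$ for every $\beta\in\Pic^0(A/B)$. This is clear if $w=0$. If $w>0$, it follows from the first paragraph applied to $W$, Proposition~\ref{prop:cgg} and semicontinuity. Pulling back forms, we get $H^0(X,\Omega_X^w\otimes\beta)\neq0$. By Hodge symmetry and Serre duality, $H^{f_B}(X,\omega_X\otimes\beta)\neq0$. Hence $\gv_a(\omega_X)\leq\dim B-f_B$.

The second assertion follows from the formula, using \eqref{eq:defect} for one inequality and taking $B=\langle W'\rangle$, for subvarieties $W'\subseteq Y$ through $y$, for the other. Finally, if the index is positive, then $Y$ has finite stabilizer. So $Y$ is of general type by \cite[Thm.~10.9]{Ueno}, and so is $X$.
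\end{proof}

\section{Separation criterion for maximal Albanese dimension varieties}

\subsection{Subsheaves of finite colength}
We first control the effect of imposing one point.

\begin{thm}\label{thm:onepoint}
Let $\G$ be a coherent sheaf on $A$ supported in a closed subset $Y'$, and let $\G'$ be the kernel of a surjection $\varphi\colon\G\to\CC(y)$. Then
\begin{equation*}
\gv(\G')\geq\min\{\gv(\G)-1,\ \df_y(Y')\}.
\end{equation*}
\end{thm}

\begin{proof}
After a translation, $y=0$. Since $V^i(\G')=V^i(\G)$ for $i\geq2$, it is enough to show that $V^1(\G')$ has no irreducible component $T$ whose codimension $t$ satisfies
\begin{equation}\label{eq:t}
t\leq\gv(\G)-1\qquad\text{and}\qquad t\leq\df_0(Y').
\end{equation}
Suppose that $T$ is such a component and put $d=\dim T=q-t$. Choose a resolution $f\colon S\to T\subseteq\hA$ and let $\N=f_*\omega_S$. This is a torsion-free sheaf on $T$, and $H^d(\hA,\N)=H^d(S,\omega_S)=\CC$. Consider the map induced by $\varphi$,
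\begin{equation*}
\rho\colon H^d(A,\G\Lotimes\Psi\N)\longrightarrow H^d(A,\CC(0)\Lotimes\Psi\N)=H^d(\hA,\N)=\CC.
\end{equation*}
We will see that $\rho$ is both surjective and zero.

\smallskip
\noindent\emph{Step 1: $\rho$ is surjective.}
The loci $V^i(\N)\subseteq A$ are empty for $i>d$. We claim that
\begin{equation}\label{eq:dimension}
\dim_0\bigl(Y'\cap V^i(\N)\bigr)\leq d-i\qquad\text{for }0\leq i\leq d.
\end{equation}
By Theorem~\ref{thm:GL}, a component of $V^i(\N)$ through $0$ is an abelian subvariety $B\subseteq A$ such that the image of $T$ in $\Pic^0B$ has dimension at most $d-i$. The fibres of $\hA\to\Pic^0B$ have dimension $q-\dim B$, so this image has dimension at least $\dim B-t$. Therefore
\begin{equation*}
\dim B-\df_0(Y')\leq\dim B-t\leq d-i,
\end{equation*}
and \eqref{eq:dimension} follows from \eqref{eq:defect}.

By Lemma~\ref{lem:support} and \eqref{eq:dimension}, the stalk at $0$ of $\HH^i(\G'\Lotimes\Psi\N)$ vanishes unless $0\leq i\leq d$, and its support has dimension at most $d-i$. By Grothendieck's vanishing theorem, its local cohomology at $0$ vanishes in degree $d+1-i$. The hypercohomology spectral sequence gives $H^{d+1}_{\{0\}}(A,\G'\Lotimes\Psi\N)=0$. Hence
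\begin{equation*}
H^d_{\{0\}}(A,\G\Lotimes\Psi\N)\longrightarrow H^d_{\{0\}}(A,\CC(0)\Lotimes\Psi\N)=H^d(A,\CC(0)\Lotimes\Psi\N)
\end{equation*}
is surjective. This map factors through $\rho$.

\smallskip
\noindent\emph{Step 2: $\rho$ is zero.}
Put $\K=\Phi\G\Lotimes\N$. Since $\Phi\CC(0)=\OO_{\hA}$, the isomorphism \eqref{eq:exchange} identifies $\rho$ with the map on $H^d$ induced by $\Phi(\varphi)\otimes\mathrm{id}\colon\K\to\N$. By Lemma~\ref{lem:support}, $\K$ has no cohomology in negative degrees. For $i>0$, the same lemma and \eqref{eq:t} show that $\HH^i(\K)$ is zero or has support of dimension at most
\begin{equation*}
q-i-\gv(\G)\leq d-i-1.
\end{equation*}
Thus $H^{d-i}(\hA,\HH^i(\K))=0$ for $i>0$, and $H^d(\hA,\HH^0(\K))\to H^d(\hA,\K)$ is surjective. So it suffices to prove that the morphism of sheaves $\HH^0(\K)\to\N$ is zero.

The closed set $\Sigma=\bigcup_{i>0}V^i(\G)$ does not contain $T$, by \eqref{eq:t}. Outside $\Sigma$, the complex $\Phi\G$ is a vector bundle, and the fibre of $\Phi(\varphi)$ at $\alpha$ is the map $H^0(\G\otimes\alpha)\to\CC$, whose cokernel is $H^1(\G'\otimes\alpha)$. So $\Phi(\varphi)$ vanishes on the reduced variety $T\setminus\Sigma$, and $\HH^0(\K)\to\N$ is zero outside $\Sigma$. As $\N$ is torsion-free on $T$, it is zero everywhere.
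\end{proof}

\begin{rem}
Under the dictionary of \cite{PPCdF} between the generic vanishing index and syzygy sheaves, Theorem~\ref{thm:onepoint} is a global analogue of the order ideal theorem of Evans--Griffith \cite{EG}. The sheaf $f_*\omega_S$ stands in for a Cohen--Macaulay module on $T$, a use of Grauert--Riemenschneider vanishing that goes back to Roberts \cite{Rob}.
\end{rem}

Applying the theorem along a composition series, we obtain the following.

\begin{cor}\label{cor:colength}
Let $\G$ be supported in $Y'$, and let $\G'\subset\G$ be a subsheaf of finite colength $\ell\geq1$. If $\df_y(Y')\geq e$ at every point $y$ of $\supp(\G/\G')$, then
\begin{equation*}
\gv(\G')\geq\min\{\gv(\G),\ e+1\}-\ell.
\end{equation*}
\end{cor}

\subsection{Products of sections}
We return to $a\colon X\to Y\subseteq A$. The following notation is kept until the end of this section.

\begin{ntt}\label{ntt}
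\leavevmode
\begin{enumerate}
\item $Z\subset X$ is the union of the fibres of $a$ that are not finite. It is closed, and $a(Z)$ has codimension at least $2$ in $Y$.
\item $\Gamma$ is a finite subset of $X\setminus Z$, and $e\geq0$ is an integer such that $\df_{a(x)}(Y)\geq e$ for all $x\in\Gamma$. A \emph{$\Gamma$-scheme} is a finite subscheme of $X$ supported in $\Gamma$.
\item A line bundle $M$ has \emph{property $(G_r)$} if each $\Gamma$-scheme of length at most $r$ is separated by $M\otimes\alpha$ for general $\alpha\in\hA$.
\item If $\F$ is a coherent sheaf on $X$, invertible near $\Gamma$, and $\zeta$ is a $\Gamma$-scheme, we write $\F_\zeta=a_*(\F\otimes\I_\zeta)$.
\end{enumerate}
\end{ntt}

Since $a$ is finite over a neighbourhood of $a(\Gamma)$, there is an exact sequence
\begin{equation}\label{eq:zeta}
0\to\F_\zeta\to a_*\F\to a_*(\F|_\zeta)\to0.
\end{equation}
So the colength of $\F_\zeta$ in $a_*\F$ is the length of $\zeta$, and the sections of $\F\otimes\alpha$ separate $\zeta$ whenever $\alpha\notin V^1(\F_\zeta)$.

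The next lemma is a twisted version of the additivity of higher order very ampleness \cite{HTT}; compare \cite[Prop.~2.12]{PPreg1}.

\begin{lem}\label{lem:product}
Suppose that $M$ has $(G_r)$ and $L$ has $(G_s)$, with $r,s\geq1$. For every $\beta\in\hA$, the span of the products
\begin{equation*}
H^0(M\otimes\alpha)\cdot H^0(L\otimes(\beta-\alpha))\subseteq H^0(M\otimes L\otimes\beta),\qquad\alpha\in\hA,
\end{equation*}
separates all the $\Gamma$-schemes of length less than $r+s$.
\end{lem}

\begin{proof}
Let $\zeta$ be a counterexample of minimal length $\ell$. Put $R=H^0(\OO_\zeta)$ and trivialize $M\otimes L\otimes\beta$ on $\zeta$. There is a non-zero linear form $\lambda$ on $R$ that kills all the products. By minimality, $\lambda$ kills no non-zero ideal. Hence the pairing $(u,v)\mapsto\lambda(uv)$ is perfect, and the orthogonal of an ideal is an ideal.

Let $r'=\min\{r,\ell\}$, and choose ideals $I\subset I'$ of colengths $r'$ and $r'-1$. Then $I'^\perp$ has colength $\ell-r'+1\leq s$, and $\lambda$ induces a perfect pairing between the lines $I'/I$ and $I^\perp/I'^\perp$. For general $\alpha$, the bundle $M\otimes\alpha$ separates the subscheme defined by $I$, and $L\otimes(\beta-\alpha)$ separates the one defined by $I'^\perp$. So these bundles have sections $u$ and $v$ whose restrictions to $\zeta$, in compatible trivializations, lie in $I'\setminus I$ and in $I^\perp\setminus I'^\perp$. Then $\lambda(uv)\neq0$, a contradiction.
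\end{proof}

\subsection{Adjoint line bundles}
For a big line bundle $M$, let $\J(\|M\|)$ be its asymptotic multiplier ideal. We need the following facts \cite[Prop.~11.2.10, Thm.~11.2.12, Ex.~11.3.12]{Laz}.
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item $\J(\|M\|)$ is trivial at the points where some power of $M$ is globally generated. It contains the base ideal of $M$ and depends only on the numerical class of $M$. Hence it contains the base ideal of every $M\otimes\alpha$.
\item If $N$ is nef, then $\F=\omega_X\otimes M\otimes N\otimes\J(\|M\|)$ has no higher cohomology.
\end{enumerate}
Let $b$ be any morphism from $X$ to an abelian variety. In (J2) we may tensor $N$ with the pull-back by $b$ of an ample or a topologically trivial line bundle. So Serre vanishing and the Leray spectral sequence give
\begin{equation}\label{eq:nadel}
R^ib_*\F=0\quad\text{for }i>0,\qquad\gv(b_*\F)=\infty.
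\end{equation}
By Kawamata--Viehweg vanishing, \eqref{eq:nadel} also holds for $\F=\omega_X\otimes N$ with $N$ nef and big.

\begin{deff}
A line bundle $L$ is \emph{admissible} in either of the following cases, and in each of them we define an integer $k(L)\geq1$.
\begin{enumerate}
\item $L=\omega_X\otimes N$ with $N$ nef and big. Then $k(L)=e+1$.
\item $L=\omega_X$ and $\gv_a(\omega_X)\geq1$. Then $k(L)=\min\{\gv_a(\omega_X),e+1\}$.
\end{enumerate}
\end{deff}

Admissible bundles are big: in case (a) because $\omega_X$ is effective, and in case (b) by Proposition~\ref{prop:gvdef}.

\begin{prop}\label{prop:adj}
Let $L$ be admissible and let $\zeta$ be a $\Gamma$-scheme of length $\ell\geq1$.
\begin{enumerate}
\item We have $\gv(L_\zeta)\geq k(L)-\ell$. In particular, $L$ has $(G_{k(L)})$.
\item Let $M$ be a big line bundle with $(G_r)$, where $r\geq1$, and put $\F=M\otimes L\otimes\J(\|M\|)$. Then $\F$ coincides with $M\otimes L$ near $\Gamma$, and
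\begin{align*}
\gv(\F_\zeta)&=\infty&&\text{if }\ell<r+k(L),\\
\gv(\F_\zeta)&\geq r+k(L)+e-\ell&&\text{for every }\ell.
\end{align*}
In particular, $M\otimes L$ has $(G_{r+k(L)+e})$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Corollary~\ref{cor:colength} applied to \eqref{eq:zeta}.

For (b), Lemma~\ref{lem:product} shows that $M^2$ is globally generated at the points of $\Gamma$, so $\J(\|M\|)$ is trivial there. By \eqref{eq:nadel}, $\gv(a_*\F)=\infty$. By (J1), the products of Lemma~\ref{lem:product} are sections of $\F\otimes\beta$. So if $\ell<r+k(L)$, the sections of $\F\otimes\beta$ separate $\zeta$ for every $\beta$, and \eqref{eq:zeta} gives $\gv(\F_\zeta)=\infty$.

If $\ell\geq r+k(L)$, choose a subscheme $\zeta_0\subset\zeta$ of length $\ell_0=r+k(L)-1$. We have just seen that $\gv(\F_{\zeta_0})=\infty$. Corollary~\ref{cor:colength}, applied to $\F_\zeta\subset\F_{\zeta_0}$, gives
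\begin{equation*}
\gv(\F_\zeta)\geq e+1-(\ell-\ell_0)=r+k(L)+e-\ell.\qedhere
\end{equation*}
\end{proof}

\section{Pluricanonical systems of irregular varieties}

We begin with a statement that holds at every point outside $Z$.

\begin{thm}\label{thm:local}
Let $\zeta\subset X\setminus Z$ be a subscheme of length $\ell\geq1$, and let $e\geq0$ be such that $\df_{a(x)}(Y)\geq e$ for all $x\in\zeta$. Let $L_1,\dots,L_m$ be admissible line bundles and put
\begin{equation*}
M=L_1\otimes\dots\otimes L_m,\qquad r=k(L_1)+\dots+k(L_m)+(m-1)e.
\end{equation*}
\begin{enumerate}
\item If $m\geq2$ and $\ell<r-e$, then $M\otimes\alpha$ separates $\zeta$ for every $\alpha\in\hA$.
\item In any case, $M\otimes\alpha$ separates $\zeta$ for every $\alpha$ outside a closed subset of codimension at least $r+1-\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Gamma=\supp\zeta$. We prove the statement for all $\Gamma$-schemes by induction on $m$. The case $m=1$ is Proposition~\ref{prop:adj}(a). For $m\geq2$, the big line bundle $L_1\otimes\dots\otimes L_{m-1}$ has $(G_{r-k(L_m)-e})$ by induction, and we apply Proposition~\ref{prop:adj}(b) to it and to $L_m$.
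\end{proof}

\begin{cor}\label{cor:finite}
Suppose that $a$ is finite, and let $m\geq2$ and $\alpha\in\hA$.
\begin{enumerate}
\item If $A$ is simple and $c=q-n\geq1$, then $\omega_X^m\otimes\alpha$ is $(2(m-1)c-2)$-very ample.
\item If $\df_y(Y)\geq e\geq 0$ for all $y\in Y$, and $N_1,\dots,N_m$ are nef and big, then $\bigotimes_i(\omega_X\otimes N_i)$ is $((m-1)(2e+1)-1)$-very ample.
\item If $Y$ contains no translate of a non-trivial abelian subvariety and $\gv_a(\omega_X)\geq2$, then $\omega_X^2\otimes\alpha$ is $2$-very ample.
\end{enumerate}
\end{cor}

\begin{proof}
Here $Z$ is empty, and we apply Theorem~\ref{thm:local}(a). In (a), the defect of $Y$ is $c$ at every point, and $\gv_a(\omega_X)=c$ by Proposition~\ref{prop:gvdef}. So we take $e=k(\omega_X)=c$. In (b), $r-e=(m-1)(2e+1)+1$. In (c), we take $e=1$, so that $k(\omega_X)=2$.
\end{proof}

We now state the main theorem. By a \emph{fibration in curves of genus $g$} we mean a surjective morphism from $X$ to a normal projective variety whose general fibre is a connected curve of genus $g$.

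\begin{thm}\label{thm:main}
Suppose that $k=\gv_a(\omega_X)\geq1$, and let $m\geq1$. There is a dense open subset $U\subseteq X$ such that the following holds for every finite subscheme $\zeta\subset U$, of length $\ell\geq1$.
\begin{enumerate}
\item If $\ell<2(m-1)k$, then $\omega_X^m\otimes\alpha$ separates $\zeta$ for every $\alpha\in\hA$.
\item In any case, $\omega_X^m\otimes\alpha$ separates $\zeta$ for every $\alpha$ outside a closed subset of codimension at least $(2m-1)k+1-\ell$.
\item If $m\geq3$ and $X$ has no fibration in curves of genus $k+1$, then the conclusion of \textup{(a)} also holds for $\ell=2(m-1)k$.
\end{enumerate}
Conversely, if $m\geq2$ and $X$ has a fibration in curves of genus $k+1$, then every dense open subset contains a subscheme of length $2(m-1)k$ that $\omega_X^m$ does not separate.
\end{thm}

For the Albanese map, this contains Theorem~\ref{thm:B}, and the next corollary is Theorem~\ref{thm:A}.

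\begin{cor}\label{cor:geom}
Let $m\geq2$, and suppose that every dense open subset of $X$ contains a subscheme of length $\ell$ that $\omega_X^m$ does not separate. Then there is an abelian subvariety $B\subseteq A$ with $f_B>0$ and $\dim B-f_B\leq\ell/(2m-2)$.
\end{cor}

\begin{proof}
We have $2(m-1)\gv_a(\omega_X)\leq\ell$, trivially if the index is $0$ and by Theorem~\ref{thm:main}(a) otherwise. Now use Proposition~\ref{prop:gvdef}.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $C$ be a curve of genus $k+1\geq2$. By the K\"unneth formula, $X=C^n$ has index $k$. Let $m\geq2$, and let $\zeta$ be a divisor of degree $2(m-1)k+j$, with $0\leq j\leq k+1$, on a curve $C\times\{\mathrm{pt}\}$. Then $\omega_X^m\otimes\alpha$ does not separate $\zeta$ when the degree $j$ bundle $\omega_C^{1-m}(\zeta)\otimes\alpha^{-1}|_C$ is effective. This is a condition of codimension $k+1-j$ on $\alpha$. So parts (a) and (b) of Theorem~\ref{thm:main} are optimal for all $n$, $k$ and $m\geq2$. Likewise, Corollary~\ref{cor:finite}(b) is optimal for a curve of genus $e+1$ with $N_i$ of degree $1$.

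Now let $C$ be a curve of genus $g=n+c$ with simple Jacobian, where $n\geq2$ and $c\geq1$, and let $X$ be its $n$-th symmetric product. Then $X$ has index $c$, and it has no fibration in curves of genus $c+1$. For an effective divisor $D$ of degree $n-1$, the restriction of $\omega_X$ to the curve $D+C\subset X$ is $\omega_C(-D)$, whose square has degree $2g-2+2c$. So for every divisor $\zeta$ of degree $2c$ on this curve, some $\omega_X^2\otimes\alpha$ restricts to $\omega_C(\zeta)$ and does not separate $\zeta$. Hence the hypothesis $m\geq3$ in Theorem~\ref{thm:main}(c) is needed. If $C$ is very general and $c\geq n-1$, then $X$ embeds in the Jacobian, and the bound of Corollary~\ref{cor:finite}(a) for $m=2$ is attained in dimension $n$.
\end{ex}

It remains to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is immediate. If $F$ is a general fibre, then $\omega_X|_F\cong\omega_F$. A general member of the base point free system $|\omega_F^{m-1}|$ lies in the given open set, and $\omega_F^m$ does not separate it.

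For the other assertions, we first work at very general points. The variety $A$ has countably many algebraic subgroups $H$. For each of them, let $a_H\colon X\to A/H$ be the induced map and let $Y_H$ be its image. Choose a smooth dense open subset $Y_H^\circ\subseteq Y_H$ over which $a_H$ is smooth. If $\dim Y_H\geq n-1$, we also require $Y_H^\circ$ to be disjoint from $a_H(Z)$, as we may by Notation~\ref{ntt}(a). Put
\begin{equation*}
X^\circ=\bigcap_Ha_H^{-1}(Y_H^\circ).
\end{equation*}
The complement of $X^\circ$ is a countable union of proper closed subsets $Z_1,Z_2,\dots$, and it contains $Z$. By Proposition~\ref{prop:gvdef}, $\df_{a(x)}(Y)=k$ for every $x\in X^\circ$.

Set $\F^1=\omega_X$, and $\F^j=\omega_X^j\otimes\J(\|\omega_X^{j-1}\|)$ for $j\geq2$. By Theorem~\ref{thm:local} with $e=0$, the bundle $\omega_X^2$ is globally generated on $X\setminus Z$, so $\F^j=\omega_X^j$ there. Let $\Gamma\subset X^\circ$ be a finite set and take $e=k$, so that $k(\omega_X)=k$. By Proposition~\ref{prop:adj} and induction, $\omega_X^j$ has $(G_{(2j-1)k})$, and for every $\Gamma$-scheme $\zeta$ of length $\ell\geq1$,
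\begin{equation}\label{eq:bounds}
\begin{aligned}
&V^1(\F^j_\zeta)=\emptyset\quad\text{if }\ell<2(j-1)k,\\
&\codim V^1(\F^j_\zeta)\geq(2j-1)k+1-\ell.
\end{aligned}
\end{equation}
Part (c) depends on the case of equality for $j=2$ and $\ell=2k$.

\begin{claim}\label{claim}
Let $\zeta$ be a $\Gamma$-scheme of length $2k$. If $V^1(\F^2_\zeta)$ has a component $T$ of codimension $k+1$, then $X$ has a fibration in curves of genus $k+1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Put $R=H^0(\OO_\zeta)$. For $\beta\in T$, the evaluation map
\begin{equation}\label{eq:eval}
H^0(\F^2\otimes\beta)\to H^0(\omega_X^2\otimes\beta|_\zeta)
\end{equation}
is not surjective. By \eqref{eq:bounds}, it becomes surjective on every proper subscheme of $\zeta$. So a non-zero linear form $\lambda_\beta$ that kills the image of \eqref{eq:eval} kills no non-zero $R$-submodule. Since there is a submodule of dimension one, the cokernel of \eqref{eq:eval} has dimension one, and $\lambda_\beta$ is unique up to a scalar.

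\smallskip
\noindent\emph{Step 1: $\zeta$ lies in a fibre of a quotient of $A$.}
Let $f\colon S\to T$ be a resolution. The two sides of \eqref{eq:eval} are the fibres of vector bundles on $S$. The second one, $\U$, is the direct image of the line bundle $\omega_X^2\otimes P$ on $\zeta\times S$. The cokernel is a line bundle $\Lambda$, and we denote by $\lambda\colon\U\to\Lambda$ the quotient map. The $R$-linear map
\begin{equation*}
\U\to R^\vee\otimes_\CC\Lambda,\qquad u\mapsto\bigl(v\mapsto\lambda(uv)\bigr),
\end{equation*}
is injective on fibres, so it is an isomorphism. Thus the pull-back of $P$ to $\zeta\times S$ is isomorphic to the pull-back of $\Lambda$. In other words, the composition $\zeta\to A\to\Pic^0S$ factors through a reduced point.

Let $\bar A=A/H$ be the image of $A\to\Pic^0S$, and write $\bar a=a_H$. Then $\zeta$ is a subscheme of a fibre $F=\bar a^{-1}(\bar y)$, with $\bar y\in Y_H^\circ$. Fix $s_0\in S$ and put $\beta_0=f(s_0)$. Dualizing $A\to\bar A\subseteq\Pic^0S$, we can write
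\begin{equation*}
f(s)=\beta_0+\delta(s),\qquad\delta\colon S\to\Pic^0\bar A,\qquad\delta(s_0)=0,
\end{equation*}
where $\delta(S)$ generates the group $\Pic^0\bar A$. Here and below, the map $\Pic^0\bar A\to\hA$ is omitted from the notation. Since $\delta$ is generically finite, $\dim\bar A\geq\dim T$. So the identity component $B$ of $H$ has dimension at most $k+1$. By Proposition~\ref{prop:gvdef}, either $f_B=0$, or else $f_B=1$ and $\dim B=k+1$.

As $\zeta\subseteq F$, every $\gamma\in\Pic^0\bar A$ has a trivialization on $\zeta$ that is well defined up to a scalar. We use these trivializations without further mention. The forms $\lambda_{f(s)}$ then define a morphism from $S$ to the projective space of linear forms on $H^0(\omega_X^2\otimes\beta_0|_\zeta)$. Its image misses the hyperplane of forms that kill a given submodule of dimension one, so it is a point. Hence a single form $\lambda_0$ kills the image of \eqref{eq:eval} for $\beta=\beta_0+\delta(s)$ and all $s\in S$.

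\smallskip
\noindent\emph{Step 2: $f_B\neq0$.}
For $\alpha\in\hA$, let $W_\alpha$ be the image of $H^0(\omega_X\otimes\alpha)$ in $H^0(\omega_X\otimes\alpha|_\zeta)$. These spaces form a subbundle over a dense open subset $\Omega\subseteq\hA$, of rank at least $k$ because $\omega_X$ has $(G_k)$. Let $\beta\in T$, and suppose that $\alpha$ and $\beta-\alpha$ belong to $\Omega$. By (J1), $W_\alpha$ and $W_{\beta-\alpha}$ are orthogonal under the perfect pairing defined by $\lambda_\beta$. As $\zeta$ has length $2k$, both spaces have dimension $k$, and $W_\alpha=W_{\beta-\alpha}^\perp$.

Fix a general $\alpha_0\in\hA$. Consider the two rational maps from $\Pic^0\bar A$ to the Grassmannian of $k$-dimensional subspaces of $H^0(\omega_X\otimes\alpha_0|_\zeta)$ given by
\begin{equation*}
g_1(\gamma)=W_{\alpha_0+\gamma},\qquad g_2(\gamma)=W_{\beta_0-\alpha_0+\gamma}^\perp,
\end{equation*}
where the orthogonal is taken with respect to $\lambda_0$. For every $s\in S$ and general $\gamma$ we have
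\begin{equation*}
g_1(\gamma+\delta(s))=g_2(-\gamma)=g_1(\gamma).
\end{equation*}
Since $\delta(S)$ generates, $g_1$ is constant. So, for $\gamma$ in a dense open set, all the sections of all the bundles $\omega_X\otimes\alpha_0\otimes\gamma$ restrict to one subspace of dimension $k$.

Suppose that $f_B=0$. Then $\bar a$ is generically finite, and $\omega_X\otimes\alpha_0$ has no higher direct images under it. The locus $V^i(\bar a_*(\omega_X\otimes\alpha_0))$ is the preimage of $V^i(a_*\omega_X)$ under $\gamma\mapsto\alpha_0+\gamma$. Since $\alpha_0$ is general, it has codimension at least $i+k$ for $i>0$. So Proposition~\ref{prop:cgg} applies to $\bar a_*(\omega_X\otimes\alpha_0)$. This sheaf surjects onto $\bar a_*(\omega_X\otimes\alpha_0|_\zeta)\cong\CC(\bar y)^{\oplus2k}$, because $\bar a$ is finite over $Y_H^\circ$. Hence the sections above span a space of dimension $2k$, a contradiction.

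\smallskip
\noindent\emph{Step 3: the genus of the fibres.}
We now know that $f_B=1$ and $\dim\bar A=\dim T$. So $\delta$ is surjective, and $F$ is a smooth, possibly disconnected, curve disjoint from $Z$. Let $\G=\bar a_*(\F^2\otimes\beta_0)$. By \eqref{eq:nadel} and base change, $\gv(\G)=\infty$ and
\begin{equation*}
\G\otimes\CC(\bar y)\cong H^0(F,\omega_F^2\otimes\beta_0).
\end{equation*}
By Proposition~\ref{prop:cgg}, this space is spanned by the sections of the sheaves $\G\otimes\delta(s)$, and $\lambda_0$ kills their restrictions to $\zeta$. Hence $\omega_F^2\otimes\beta_0$ does not separate $\zeta$.

So there is a connected component $F_0$ of $F$, meeting $\zeta$, such that
\begin{equation*}
H^1\bigl(F_0,\omega_{F_0}^2\otimes\beta_0(-\zeta\cap F_0)\bigr)\neq0.
\end{equation*}
If $h$ is its genus, this gives $2h-2\leq2k$. On the other hand, $a(F_0)$ is a curve through a point of $Y$ of defect $k$, so $h\geq\dim\langle a(F_0)\rangle\geq k+1$. Therefore $h=k+1$, and the Stein factorization of $\bar a$ is the required fibration.
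\end{proof}

Suppose that $X$ has no fibration in curves of genus $k+1$. By \eqref{eq:bounds} and the Claim, $\gv(\F^2_\zeta)\geq k+1$ for every $\Gamma$-scheme $\zeta$ of length $2k$. Applying Corollary~\ref{cor:colength} to these sheaves, we find that $\omega_X^2$ has $(G_{3k+1})$. Starting from this, Proposition~\ref{prop:adj}(b) shows inductively that, for all $j\geq3$, the bundle $\omega_X^j$ has $(G_{(2j-1)k+1})$ and
\begin{equation}\label{eq:better}
V^1(\F^j_\zeta)=\emptyset\quad\text{if $\zeta$ has length }2(j-1)k.
\end{equation}
Since $\Gamma\subset X^\circ$ was arbitrary, \eqref{eq:bounds} and \eqref{eq:better} prove (a), (b) and (c) for all the subschemes supported in $X^\circ$.

Finally, we replace $X^\circ$ by an open set. Only the finitely many lengths $\ell\leq(2m-1)k$ are relevant. For $\zeta\in\Hilb^\ell(X\setminus Z)$, the sheaf $\F^m\otimes\I_\zeta$ has no higher direct images under $a$. So, by semicontinuity on $X$, the pairs $(\zeta,\alpha)$ with $\alpha\in V^1(\F^m_\zeta)$ form a closed subset of $\Hilb^\ell(X\setminus Z)\times\hA$. As $\hA$ is complete, the subschemes $\zeta$ that violate \eqref{eq:bounds} for $j=m$, or \eqref{eq:better} in case (c), form a closed subset of $\Hilb^\ell(X\setminus Z)$.

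Let $\mathcal B$ be one of its irreducible components. Each member of $\mathcal B$ meets some $Z_i$, and meeting $Z_i$ is a closed condition. A complex variety is not a countable union of proper closed subsets, so one $Z_i$ meets all the members of $\mathcal B$. We obtain $U$ by removing from $X$ the set $Z$ and the finitely many sets $Z_i$ chosen in this way.
\end{proof}

\end{document}
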